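\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Hamilton-Jacobi limit and survival for selection-mutation models\\ in rough and random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a parabolic Lotka-Volterra equation for a trait-structured population whose environment varies on the time scale of evolution. We study the limit of small mutations without assuming concavity of the growth rate or persistence of the population. For every bounded measurable environment, the population size is strongly compact, and its limits are described by a constrained Hamilton-Jacobi equation that remains valid through extinction and recovery. The limit is unique for all environments with a given modulus of continuity if and only if this modulus satisfies the Osgood condition. Otherwise, the population may survive along one sequence of mutation sizes and go extinct along another. In contrast, uniqueness and convergence hold in every semimartingale environment, although such environments can be much rougher. Finally, under an injectivity condition, diffusive fluctuations force the population to concentrate on a single trait at almost every time.
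\end{abstract}

\section{Introduction}
\subsection{Model and motivations}

This paper concerns the fate of a population structured by a trait $x\in\R^d$, in an environment $e(t)\in\R^q$ that may be irregular or random. The density of individuals solves
\begin{equation}\label{eq:n}
\begin{cases}
\partial_t n_\eps-\eps\Delta n_\eps=\frac1\eps\, n_\eps\,R(x,e(t),I_\eps(t)),\quad x\in\R^d,\ t>0,\\
I_\eps(t)=\int_{\R^d}\psi(x)n_\eps(t,x)\,dx,\\
n_\eps(0,\cdot)=\exp(u^0_\eps/\eps).
\end{cases}
\end{equation}
The growth rate $R$ decreases with the weighted population size $I_\eps$, and $\eps\in(0,1]$ measures the effect of mutations. In the approach initiated in \cite{DJMP}, one looks for the limit $u$ of $u_\eps=\eps\ln n_\eps$. If extinction is allowed, the expected problem is
\begin{equation}\label{eq:HJ}
\begin{cases}
\partial_t u=|\nabla u|^2+R(x,e(t),I(t)),\qquad u(0,\cdot)=u^0,\\
I(t)\ge0,\qquad \max_x u(t,x)\le0,\qquad I(t)\,\max_x u(t,x)=0.
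\end{cases}
\end{equation}

For a persistent population in a constant environment, convergence along subsequences was proved in \cite{PB,BMP,LMP}, by means of a $BV$ bound on $I_\eps$. Uniqueness for the limit was obtained for separable growth rates in \cite{PB}, in a concave setting in \cite{MR}, and in general, among multipliers $I$ of bounded variation, by Calvez and Lam \cite{CL}. Error estimates are given in \cite{GMR}. Concentration on a single trait is known under concavity assumptions \cite{LMP}, or in dimension one under a monotonicity assumption \cite{PB}.

Periodic environments that oscillate on the time scale of births and deaths were studied in \cite{MPS,FM}. The slower scaling \eqref{eq:n} is the one of Costa, Etchegaray and Mirrahimi \cite{CEM}, whose work is our starting point. They gave conditions on the initial state for asymptotic persistence or extinction, and deduced the limit dynamics in piecewise constant concave environments while the population persists. As in their work, extinction means here that $I=0$. It can be followed by a recovery, since $n_\eps$ is positive for $\eps>0$. We refer to \cite{CMMT} for the effect of a finite number of individuals.

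In quantitative genetics, the risk of extinction is commonly studied with an optimal trait that fluctuates at random \cite{BL,LS}. A natural model in continuous time is an Ornstein-Uhlenbeck process. Its paths have infinite variation, so that neither the $BV$ bound nor the uniqueness theory above applies. One is led to three questions. Does \eqref{eq:HJ} describe the limit in such an environment? Does it determine whether the population survives? Does the population keep a single dominant trait? We answer these questions for growth rates that need be neither concave nor separable.

\subsection{Assumptions}
\subsubsection{General assumptions}
The environment is a measurable map from $\R_+$ to a closed ball $\cE\subset\R^q$. Below, $K\ge1$ is a constant.

\medskip\noindent\textbf{Assumptions on $\psi$ and $R$:} the function $R$ is smooth on $\R^d\times\R^q\times\R$, and for $x\in\R^d$, $e\in\cE$, $I\ge0$,
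\begin{gather}
\psi\in W^{2,\infty}(\R^d),\qquad K^{-1}\le\psi\le K,\tag{H1}\label{H1}\\
-K\le\partial_IR(x,e,I)\le-K^{-1},\tag{H2}\label{H2}\\
-K(1+|x|^2)\le R(x,e,0)\le K,\qquad R(x,e,0)\le0\ \text{ if }|x|\ge K.\tag{H3}\label{H3}
\end{gather}
The carrying capacity $\theta(x,e)$ is the zero of $R(x,e,\cdot)$ if $R(x,e,0)>0$, and is $0$ otherwise. It is Lipschitz, bounded by $K^2$, smooth where it is positive, and zero for $|x|\ge K$.

\medskip\noindent\textbf{Assumptions on the initial condition:} the functions $u_\eps^0$ are continuous, and
\begin{equation}\tag{H4}\label{H4}
u^0_\eps\to u^0\ \text{locally uniformly},\qquad u^0_\eps(x)\le K-|x|/K,\qquad I_\eps(0)\le K.
\end{equation}

As in \cite{CL}, we understand the Hamilton-Jacobi equation through its representation formula. For a nonnegative $I\in L^\infty_{\rm loc}(\R_+)$ and $\gamma\in H^1(0,t;\R^d)$, let
\begin{equation}\label{eq:action}
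\cA^I_t(\gamma)=u^0(\gamma(0))+\int_0^t\Big[R(\gamma(s),e(s),I(s))-\tfrac14|\dot\gamma(s)|^2\Big]ds,
\qquad u^I(t,x)=\max_{\gamma(t)=x}\cA_t^I(\gamma).
\end{equation}
This maximum and $\max_xu^I(t,x)$ are attained, because $\cA^I_t$ is weakly upper semicontinuous and
\begin{equation}\label{eq:coercive}
\cA_t^I(\gamma)\le K(1+t)-|\gamma(0)|/K-\tfrac14\|\dot\gamma\|_{L^2}^2 .
\end{equation}
A \emph{solution} of \eqref{eq:HJ} is a pair $(u,I)$ such that $u=u^I\le0$ and $I(t)\max_xu(t,x)=0$ for a.e.\ $t$. No regularity is required of $I$. We write $\Gamma_t=\{x:\ u(t,x)=0\}$.

\subsubsection{Assumptions in a random setting}
Let $(\Omega,\cF,(\cF_t),\mathbb P)$ satisfy the usual conditions. In the random case, we assume that
\begin{equation}\tag{H5}\label{H5}
e\ \text{is a c\`adl\`ag semimartingale with values in }\cE .
\end{equation}
The other data are deterministic. An \emph{adapted solution} is a pair $(u,I)$ that solves \eqref{eq:HJ} almost surely, with $I$ progressively measurable.

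\medskip\noindent\textbf{Assumptions for the concentration on a single trait:} for a $q$-dimensional $(\cF_t)$-Brownian motion $B$ and a continuous adapted process $A$ of finite variation,
\begin{gather}
de=\sigma\,dB+dA,\qquad \sigma\ \text{is invertible}\ dt\otimes d\mathbb P\text{-a.e.},\tag{H6}\label{H6}\\
\forall e\in\cE,\quad x\mapsto\big(\theta(x,e),\nabla_e\theta(x,e)\big)\ \text{is injective on }\{\theta(\cdot,e)>0\}.\tag{H7}\label{H7}
\end{gather}
For instance, \eqref{H7} holds for the moving optimum model $R=a(x)-|x-e|^2-I$ with any smooth bounded landscape $a$, since $\nabla_e\theta=2(x-e)$.

\subsection{Main results and plan of the paper}

The first result identifies the limiting problem and gives a survival criterion in an arbitrary environment.

\begin{theo}\label{th:compact}
Assume \eqref{H1}--\eqref{H4}, and let $e:\R_+\to\cE$ be measurable.
\begin{enumerate}
\item[(i)] Every sequence $\eps\to0$ has a subsequence along which $u_\eps\to u$ locally uniformly in $\R_+\times\R^d$ and $I_\eps\to I$ in $L^1_{\rm loc}(\R_+)$, where $(u,I)$ solves \eqref{eq:HJ}. For each $t$, the mass of $n_\eps(t,\cdot)$ outside any neighbourhood of $\Gamma_t$ tends to $0$.
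\item[(ii)] Any solution of \eqref{eq:HJ} satisfies $R(\cdot,e(t),I(t))=0$ on $\Gamma_t$ for a.e.\ $t$. In particular, for a.e.\ $t$,
\[
I(t)>0\iff\Gamma_t\cap\{x:\ R(x,e(t),0)>0\}\neq\emptyset .
\]
\end{enumerate}
\end{theo}

To predict the fate of the population from this criterion, one needs uniqueness. Our second result gives the exact continuity of the environment that guarantees it. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega:\R_+\to\R_+$ that vanishes exactly at $0$. We say that $e$ has modulus $\omega$ if $|e(t)-e(s)|\le\omega(|t-s|)$ for all $s,t$.

\begin{theo}\label{th:osgood}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] Suppose that $\int_0^1dh/\omega(h)=\infty$. Under \eqref{H1}--\eqref{H4}, for every environment with modulus $\omega$, Problem \eqref{eq:HJ} has a unique solution, and the whole family $(u_\eps,I_\eps)$ converges to it.
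\item[(ii)] Suppose that $\int_0^1dh/\omega(h)<\infty$. Then there are data satisfying \eqref{H1}--\eqref{H4}, an environment with modulus $\omega$, a nonempty open interval $J\subset(0,1)$ and a sequence $\eps_j\to0$ such that
\[
I_{\eps_j}\ge\tfrac12\ \text{on }[0,1]\ \text{for large even }j,\qquad I_{\eps_j}\to0\ \text{on }J\ \text{along odd }j .
\]
In particular, \eqref{eq:HJ} has several solutions. One can take $d=1$, $q=2$, $\psi=1$, and for $n_\eps(0,\cdot)$ the average of two Gaussian densities with variance $\eps$ and fixed centres.
\end{enumerate}
\end{theo}

Thus survival can be undetermined in an environment that is H\"older continuous of every order less than one. Brownian paths are much rougher than this. Nevertheless, we have the following theorem, which is our main result.

\begin{theo}\label{th:random}
Assume \eqref{H1}--\eqref{H5}. Then \eqref{eq:HJ} has a unique adapted solution $(u,I)$, and $I$ is $dt\otimes d\mathbb P$-a.e.\ equal to a semimartingale. As $\eps\to0$, the whole family $(u_\eps,I_\eps)$ converges in probability to $(u,I)$ in $C_{\rm loc}(\R_+\times\R^d)\times L^1_{\rm loc}(\R_+)$.
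\end{theo}

The theorem covers Markov switching, diffusions and jump diffusions. When $\Omega$ is a single point, it covers all deterministic environments of locally bounded variation, and in particular piecewise constant ones.

In a constant environment, a symmetric landscape with two peaks can sustain two Dirac masses forever. Diffusive fluctuations rule this out, for every initial condition and in every dimension.

\begin{theo}\label{th:dirac}
Assume \eqref{H1}--\eqref{H7}. Almost surely, for a.e.\ $t$ such that $I(t)>0$, the set $\Gamma_t$ is a single point $\overline x(t)$. For every bounded continuous $\varphi$,
\[
\int_{\R^d}\varphi(x)\,n_\eps(t,x)\,dx\longrightarrow\frac{I(t)}{\psi(\overline x(t))}\,\varphi(\overline x(t))\qquad\text{in }L^1_{\rm loc}(\R_+),\text{ in probability},
\]
where the limit is understood to be $0$ when $I(t)=0$.
\end{theo}

\begin{rema}
If the assumptions on $R$ hold on every ball $\cE$, the convergence statements of Theorems \ref{th:random} and \ref{th:dirac} extend to unbounded environments, such as Ornstein-Uhlenbeck processes. Indeed, one may compose $e$ with a diffeomorphism of $\R^q$ onto an open ball that is the identity on a large ball. This does not change \eqref{eq:n} before $e$ leaves the latter.
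\end{rema}

\begin{rema}
We do not know whether uniqueness in Theorem \ref{th:random} holds among non-adapted solutions, or whether it holds for fractional Brownian environments.
\end{rema}

Several ingredients come from earlier work. The large deviation approach to $u_\eps$ is that of \cite{CH}, and the functional of Lemma \ref{lem:dissip} is in the spirit of the Lyapunov functionals of \cite{JR}. Lemma \ref{lem:compare} adapts the argument of Calvez and Lam \cite{CL}, who compare optimal paths and integrate by parts in time. We deduce convergence in probability from uniqueness as in \cite{GK}. A threshold of Osgood type was found by Gassiat \cite{Ga} for a different problem, reflected rough differential equations. The main new tool is the one-sided inequality of Lemma \ref{lem:key}, which replaces the $BV$ bound and turns into a submartingale property in a random environment.

Theorem \ref{th:compact} is proved in Section \ref{sec:compact} and Theorem \ref{th:osgood} in Section \ref{sec:osgood}. Section \ref{sec:random} treats random environments. The classical part of the argument is in Appendix \ref{app}. The letters $c$ and $C$ denote positive constants that may change from line to line.

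\section{Proof of Theorem \ref{th:compact}}\label{sec:compact}
\subsection{Preliminary estimates}

Recall that a uniformly bounded sequence $I_\eps$ has a subsequence that generates a Young measure. This is a family $(\nu_t)$ of probability measures such that $\int_0^T\phi(t,I_\eps(t))dt\to\int_0^T\!\int\phi(t,i)\nu_t(di)dt$, for every $T$ and every bounded $\phi$ measurable in $t$ and continuous in $i$. The following proposition is proved in Appendix \ref{app}.

\begin{prop}\label{prop:classical}
Assume \eqref{H1}--\eqref{H4}. There is a constant $I_M$ such that
\begin{equation}\label{eq:bounds}
0<I_\eps(t)\le I_M,\qquad u_\eps(t,x)\le K+2Kt-|x|/K .
\end{equation}
If $I_\eps$ generates $(\nu_t)$ along a sequence $\eps\to0$, then $u_\eps$ converges locally uniformly to the function $u$ defined by \eqref{eq:action} with $R(x,e(s),I(s))$ replaced by
\[
\overline R(s,x)=\int R(x,e(s),i)\,\nu_s(di).
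\]
Moreover, $u^I$ is continuous for every nonnegative $I\in L^\infty_{\rm loc}(\R_+)$.
\end{prop}

The next estimate says that the traits present in the population have a carrying capacity close to $I_\eps$.

\begin{lemme}\label{lem:dissip}
For every $T>0$,
\[
\lim_{\eps\to0}\int_0^T\!\!\int_{\R^d}\psi\,n_\eps\,\big(\theta(x,e(t))-I_\eps(t)\big)^2dx\,dt=0 .
\]
\end{lemme}

\begin{proof}
By \eqref{H2}, we have $(\theta-I)R(x,e,I)\ge K^{-1}(\theta-I)^2$ for all $I\ge0$, whether $\theta=\theta(x,e)$ is positive or zero. Given $\delta>0$, choose by mollification a smooth $\chi(t,x)$, vanishing for $|x|\ge K+1$, such that $\int_0^T\sup_x|\chi(t,x)-\theta(x,e(t))|\,dt\le\delta$. From \eqref{eq:n},
\[
\eps\frac d{dt}\Big(\int\psi\chi n_\eps-\frac{I_\eps^2}2\Big)=\int\psi n_\eps(\chi-I_\eps)R+\eps\int\psi n_\eps\partial_t\chi+\eps^2\int n_\eps\big(\Delta(\psi\chi)-I_\eps\Delta\psi\big).
\]
The mass of $n_\eps$ is bounded, so $\int_0^T\!\int\psi n_\eps(\chi-I_\eps)R\to0$. Replacing $\chi$ by $\theta$ changes this integral by at most $C\delta$, since $R$ is bounded on the support of $\chi-\theta$. As $\delta$ is arbitrary, the result follows.
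\end{proof}

\subsection{Strong compactness of $(I_\eps)_\eps$}

Extract a subsequence along which $I_\eps$ generates $(\nu_t)$ and, by Lemma \ref{lem:dissip},
\begin{equation}\label{eq:ae}
\int\psi\,n_\eps(t,x)\big(\theta(x,e(t))-I_\eps(t)\big)^2dx\to0\qquad\text{for a.e. }t.
\end{equation}
Let $u$ be given by Proposition \ref{prop:classical}. The bound on $I_\eps$ implies $u\le0$. By locally uniform convergence and \eqref{eq:bounds}, the set $\Gamma_t$ is compact, and the mass of $n_\eps(t,\cdot)$ outside any neighbourhood of $\Gamma_t$ tends to $0$.

Set $I(t)=\limsup I_\eps(t)$. Since $(I_\eps-I)_+\to0$, the measure $\nu_t$ is carried by $[0,I(t)]$ for a.e.\ $t$. Fix such a $t$ at which \eqref{eq:ae} holds, and which is a Lebesgue point of $\overline R(\cdot,x)$ for all $x$. Almost every $t$ qualifies, because $\overline R$ is locally Lipschitz in $x$, uniformly in time. We claim that $\nu_t=\delta_{I(t)}$. This is clear if $I(t)=0$.

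If $I(t)>0$, there is $x\in\Gamma_t$ with $\theta(x,e(t))=I(t)$. Otherwise $|\theta(\cdot,e(t))-I(t)|$ would be bounded away from zero near $\Gamma_t$. Along a subsequence where $I_\eps(t)\to I(t)$, the total mass would then tend to $0$ by \eqref{eq:ae}, which is absurd. Extending by a constant an optimal path that ends at $x$, we get
\[
0\ge u(t+h,x)\ge\int_t^{t+h}\overline R(s,x)\,ds\qquad\text{for all }h>0 .
\]
Hence $\int R(x,e(t),i)\,\nu_t(di)\le0$. The integrand is positive on $[0,I(t))$ and vanishes at $I(t)$, which proves the claim.

It follows that $I_\eps\to I$ in $L^1_{\rm loc}$ and that $u=u^I$. We also found that $\Gamma_t\ne\emptyset$ for a.e.\ $t$ with $I(t)>0$. This proves (i).

\subsection{The survival criterion}

Let $(u,I)$ be any solution, let $t>0$ be a Lebesgue point of $(e,I)$, and let $x\in\Gamma_t$. As above,
\begin{equation}\label{eq:forward}
\int_t^{t+h}R(x,e(s),I(s))\,ds\le0\qquad\text{for all }h>0 .
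\end{equation}
If $\gamma$ is an optimal path ending at $x$, then $\cA^I_{t-h}(\gamma)\le0=\cA^I_t(\gamma)$, so that $\int_{t-h}^tR(\gamma(s),e(s),I(s))\,ds\ge0$. Dividing both inequalities by $h\to0$ gives $R(x,e(t),I(t))=0$, and thus $I(t)=\theta(x,e(t))$. Since $I=0$ at almost every time when $\Gamma_t$ is empty, (ii) follows. \qed

\medskip
In particular, we may assume from now on that every solution satisfies $0\le I\le K^2$.

\section{Proof of Theorem \ref{th:osgood}}\label{sec:osgood}

We begin with two lemmas that hold in every measurable environment, with constants that do not depend on it. They will be used again in Section \ref{sec:random}.

\subsection{A one-sided inequality for the population size}

\begin{lemme}\label{lem:key}
There are $\Lambda,C_0>0$ with the following property. Let $(u,I)$ solve \eqref{eq:HJ} and set $z=\exp(\Lambda I)$. For a.e.\ $t$, every maximum point $x$ of $u(t,\cdot)$ and every $h>0$,
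\begin{equation}\label{eq:key}
\int_t^{t+h}\Big[z(s)-z(t)-b\cdot\big(e(s)-e(t)\big)+C_0|e(s)-e(t)|^2\Big]ds\ge0 .
\end{equation}
Here $b=b(t,x)$ equals $\Lambda z(t)\nabla_e\theta(x,e(t))$ if $I(t)=\theta(x,e(t))>0$ and equals $0$ otherwise, and $|b|\le C_0$.
\end{lemme}

\begin{proof}
If $I(t)=0$, the integrand is nonnegative. At almost every other time, $x\in\Gamma_t$, $I(t)=\theta(x,e(t))$, $|x|\le K$, and \eqref{eq:forward} holds. Let $\widetilde R(x,e,z)=R(x,e,\Lambda^{-1}\ln z)$ and $z_M=\exp(\Lambda K^2)$. Then
\[
\partial_z\widetilde R=\frac{\partial_IR}{\Lambda z},\qquad\partial_z^2\widetilde R=\frac{\partial_I^2R-\Lambda\partial_IR}{(\Lambda z)^2}.
\]
By \eqref{H2}, we can fix $\Lambda$ so large that $\partial_z\widetilde R\le-c$ and $\partial_z^2\widetilde R\ge c$ on $\{|x|\le K\}\times\cE\times[1,z_M]$. On this set, the Hessian of $\widetilde R$ in $(e,z)$, evaluated on a vector $(\xi,\zeta)$, is at least
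\[
c\zeta^2-C|\xi||\zeta|-C|\xi|^2\ge-C'|\xi|^2 .
\]
Since $\widetilde R(x,e(t),z(t))=0$, Taylor's formula gives
\[
R(x,e(s),I(s))\ge\partial_z\widetilde R\,\big(z(s)-z(t)\big)+\nabla_e\widetilde R\cdot\big(e(s)-e(t)\big)-C'|e(s)-e(t)|^2,
\]
with derivatives taken at $(x,e(t),z(t))$. We insert this in \eqref{eq:forward} and divide by $\partial_z\widetilde R<0$. As $-\nabla_e\widetilde R/\partial_z\widetilde R=\Lambda z\nabla_e\theta$, we obtain \eqref{eq:key}.
\end{proof}

In a constant environment, dividing \eqref{eq:key} by $h^2\to0$ gives $z'\ge0$ in the sense of distributions. This is the pessimization principle (see \cite{CL}), here without any regularity assumption on $I$.

\subsection{Comparison of two solutions}

Let $(u_1,I_1)$ and $(u_2,I_2)$ be two solutions, and fix $T>0$. By \eqref{eq:coercive}, there is $L_T$ such that every path with nonnegative action at a time $t\le T$ stays in $\mathcal B=\{|x|\le L_T\}$ and satisfies $\|\dot\gamma\|_{L^2}\le L_T$. We write $\|\cdot\|$ for the norm of $C^1(\mathcal B)$.

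The function $X=(e,z_1,z_2)$, with $z_i=\exp(\Lambda I_i)$, takes values in the compact convex set $Q=\cE\times[1,z_M]^2$. We have
\[
R(x,e,I_2)-R(x,e,I_1)=k(x,X)(I_1-I_2),\qquad k(x,X)=-\int_0^1\partial_IR\big(x,e,rI_1+(1-r)I_2\big)dr,
\]
where $k$ is smooth and $k\ge K^{-1}$. Define
\[
m(t)=\int_0^t(I_1-I_2)\,ds,\qquad V(t,x)=\int_0^tk(x,X(s))\,\dot m(s)\,ds,\qquad\Phi(t)=\sup_{s\le t}\big(|m(s)|+\|V(s,\cdot)\|\big).
\]

\begin{lemme}\label{lem:compare}
There is $C_T$, depending only on $T$, $R$, $\cE$ and $K$, such that for every map $\widetilde X:[0,T]\to Q$ and every $t\le T$,
\[
\Phi(t)\le C_T\,\sup_{s\le t}\big\|k(\cdot,\widetilde X(s))\,m(s)-V(s,\cdot)\big\| .
\]
\end{lemme}

\begin{proof}
Denote the supremum by $S$. Let $s\le t$ be such that $\max u_1(s,\cdot)=0$, and let $\gamma$ satisfy $\cA^{I_1}_s(\gamma)=0$. Since $u_2\le0$,
\[
0\ge\cA^{I_2}_s(\gamma)-\cA^{I_1}_s(\gamma)=\int_0^s(\partial_tV)(r,\gamma(r))\,dr=V(s,\gamma(s))-\int_0^s\nabla V(r,\gamma(r))\cdot\dot\gamma(r)\,dr .
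\]
Consequently,
\begin{equation}\label{eq:m}
m(s)\le K\Big(S+L_T\Big(\int_0^s\Phi^2\Big)^{1/2}\Big).
\end{equation}
On an interval where $\max u_1<0$, we have $I_1=0$ a.e., so $m$ is nonincreasing there. Moreover $m$ is continuous, $m(0)=0$, and the right-hand side of \eqref{eq:m} is nondecreasing. Hence \eqref{eq:m} holds for all $s\le t$. Exchanging the solutions gives the same bound for $-m$. Since $\|V(s,\cdot)\|\le S+C|m(s)|$, we get $\Phi(s)^2\le CS^2+C\int_0^s\Phi^2$, and we conclude by Gronwall's lemma.
\end{proof}

\subsection{Uniqueness under the Osgood condition}

We prove Theorem \ref{th:osgood} (i). By Theorem \ref{th:compact}, it is enough to show that $\Phi(T)=0$ for every $T$.

\paragraph{Regularization in time.} For a bounded function $g$ and $h>0$, let
\[
g^h(t)=\frac1h\int_0^\infty\exp(-s/h)\,g(t+s)\,ds,\qquad\text{so that}\qquad h\,\dot g^h=g^h-g .
\]
Jensen's inequality gives $|e^h-e|\le\omega(h)$. By \eqref{eq:key}, we have $\int_0^r[z_i(t+s)-z_i(t)+C\omega(s)]\,ds\ge0$ for a.e.\ $t$ and all $r>0$. Integrating against $h^{-2}\exp(-r/h)\,dr$ and using Jensen's inequality again, we find
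\begin{equation}\label{eq:zh}
z_i^h-z_i\ge-C\omega(h)\qquad\text{a.e.}
\end{equation}
With $y=z_1+z_2$, this implies
\begin{equation}\label{eq:var}
|\dot X^h|\le\dot y^h+C\,\omega(h)/h\qquad\text{a.e.}
\end{equation}
For $h'\le h$, the resolvent identity reads $y^h=\frac{h'}hy^{h'}+(1-\frac{h'}h)(y^h)^{h'}$. Together with \eqref{eq:zh}, it gives at every time
\begin{equation}\label{eq:scales}
y^h\ge y^{h'}-C\omega(h).
\end{equation}

\paragraph{Growth of $\Phi$ across scales.} Suppose that $\Phi(T)>0$. Let $h_n=\delta^n$, with $\delta\in(0,1)$ to be chosen. For large $n$, let $t_n$ be the first time at which the continuous function $\Phi$ equals $h_n$. Set $W_n=k(\cdot,X^{h_n})\,m-V$. On $[0,t_{n+1}]$ we have $\|W_n\|\le Ch_{n+1}$. On $[t_{n+1},t_n]$,
\[
\|\dot W_n\|\le C|m|\,|\dot X^{h_n}|+C|X^{h_n}-X|\,|\dot m|\le Ch_n|\dot X^{h_n}| .
\]
Lemma \ref{lem:compare} with $\widetilde X=X^{h_n}$ therefore gives
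\[
1\le C\delta+C\int_{t_{n+1}}^{t_n}|\dot X^{h_n}|\,dt,
\]
with $C$ independent of $n$ and $\delta$. Fix $\delta$ so that $C\delta\le1/2$, and put $y_n=y^{h_n}(t_n)$ and $\lambda_n=h_n/\omega(h_n)$. From \eqref{eq:var} and \eqref{eq:scales},
\[
c\le y_n-y_{n+1}+C\omega(h_n)+C(t_n-t_{n+1})/\lambda_n .
\]
For large $n$, we deduce that
\[
\tfrac c2\,\lambda_n\le\lambda_n(y_n-y_{n+1})+C(t_n-t_{n+1}).
\]
The sequence $(y_n)$ is bounded, and $(\lambda_n)$ is nonincreasing because $\omega$ is concave. Summation by parts then shows that $\sum\lambda_n<\infty$. But $\int_{h_{n+1}}^{h_n}dh/\omega(h)\le\lambda_n\ln(1/\delta)$, so this contradicts the Osgood condition. \qed

\subsection{An environment in which survival is undetermined}

We prove Theorem \ref{th:osgood} (ii). The population has two types, which the environment makes dominant in turn. By also changing their sensitivity to competition, it amplifies any small imbalance between them. We arrange that the sign of the first imbalance depends on $\eps$.

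\paragraph{Reduction to two types.} Let $d=1$, $\psi=1$, and write $e=(f,\ell)$, with $\cE$ the centred ball of radius $3$. The environment constructed below has $|f|\le2$ and $|\ell|\le1/4$, and is locally Lipschitz on $(0,\infty)$. Set
\[
R_\pm(e,I)=\exp(\pm\ell)\,(1\pm f-I),\qquad R=\chi_+R_++\chi_-R_--(1-\chi_+-\chi_-)(1+I),
\]
where $\chi_\pm(x)\in[0,1]$ is smooth, equal to $1$ for $|x\mp3L|\le L$ and to $0$ for $|x\mp3L|\ge2L$. Let $n_\eps(0,\cdot)$ be the average of the Gaussian densities with variance $\eps$ and centres $\pm3L$. Then \eqref{H1}--\eqref{H4} hold. Since $R(x,e(t),I)\le0$ for $I\ge3$, we have $I_\eps\le3$. By the Feynman-Kac formula,
\[
I_\eps(t)=\frac12\sum_\pm\E\exp\Big(\frac1\eps\int_0^tR\big(\pm3L+\sqrt\eps\,\xi+\sqrt{2\eps}\,B(s),e(s),I_\eps(s)\big)ds\Big),
\]
where $\xi$ is a standard Gaussian variable and $B$ an independent Brownian motion. The probability that $|\sqrt\eps\,\xi+\sqrt{2\eps}B|$ reaches $L$ before time $1$ is at most $C\exp(-cL^2/\eps)$, while $|R|$ is bounded independently of $L$. We can thus fix $L$ so large that, on $[0,1]$ and for small $\eps$,
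\[
|I_\eps-\rho|\le C\exp(-1/\eps),\qquad\rho=\rho_++\rho_-,\qquad\rho_\pm(t)=\frac12\exp\Big(\frac1\eps\int_0^tR_\pm(e,I_\eps)\,ds\Big).
\]
Let $F(t)=\sup_{[0,t]}|f|$. The function $\rho$ starts at $1$, decreases when $I_\eps>1+|f|$, and increases when $I_\eps<1-|f|$. Hence
\begin{equation}\label{eq:rho}
|\rho(t)-1|\le F(t)+C\exp(-1/\eps).
\end{equation}
Put $v_\pm=\eps\exp(\mp\ell)\ln\rho_\pm$ and $w=v_+-v_-$. Since $\dot v_\pm=1\pm f-I_\eps\mp\dot\ell\,v_\pm$, we obtain for $t>0$
\begin{equation}\label{eq:w}
\dot w=2f+\dot\ell\,(|w|+r),\qquad r=-2\max(v_+,v_-).
\end{equation}
As long as $F\le1/4$, the larger of $\rho_\pm$ lies in $[1/4,2]$, so that $|r|\le C\eps$. The smaller of $v_\pm$ is then at most $C\eps-|w|$, and the corresponding mass is at most $C\exp(-|w|/(2\eps))$. Estimating the other mass by \eqref{eq:rho}, we get
\begin{equation}\label{eq:r}
|r|\le C\eps\Big(F(t)+\exp(-1/\eps)+\exp\big(-|w|/(2\eps)\big)\Big).
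\end{equation}

\paragraph{Construction of the environment.} Replacing $\omega(h)$ by $\min(\omega(h),\sqrt h)$, we may assume that $\omega(h)\le\sqrt h$. The integrability of $1/\omega$ implies $\omega(h)/h\to\infty$ as $h\to0$. For a small $\tau_1\le1/16$ and $j\ge1$, define
\[
\tau_{j+1}=\tau_j^3,\qquad a_j=\omega(\tau_j)\in[\tau_j,\sqrt{\tau_j}\,],\qquad\eps_j=\tau_j^4,
\]
and let $N_j$ be the smallest even integer above $16a_j^{-1}\ln(1/\tau_j)$. Since $h/\omega(h)$ is nondecreasing,
\[
N_j\tau_j\le C\frac{\tau_j}{\omega(\tau_j)}\ln\frac1{\tau_j}\le C\int_{\tau_j}^{\tau_j^{1/3}}\frac{dh}{\omega(h)} .
\]
These intervals of integration do not overlap. The times $T_j=\sum_{i\ge j}2N_i\tau_i$ are therefore finite, and we fix $\tau_1$ so that $T_1\le1/2$.

We call $[T_{j+1},T_j]$ \emph{stage} $j$. We cut it into $2N_j$ intervals of length $\tau_j$, called alternately \emph{moves} and \emph{pulses}, starting with a move.
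\begin{itemize}
\item During a move, $f=0$ and $\ell$ is affine. It goes from $0$ to $(-1)^ja_j$ in the odd-numbered moves, and back to $0$ in the even-numbered ones.
\item During a pulse, $\ell$ is constant and $f$ is a symmetric tent function that vanishes at both ends.
\end{itemize}
To choose the signed heights of the tents, let $w^*$ solve $\dot w^*=2f+\dot\ell\,|w^*|$ with $w^*(T_{j+1})=0$. The last pulse of the stage brings $w^*$ to $0$. Every other pulse brings it to $\pm\tau_j^3$, with the sign that $\dot\ell$ has in the next move.

Thus $w^*=0$ during the first move. During the other moves, $w^*$ has the sign of $\dot\ell$ and $\tau_j^3\le|w^*|\le2\tau_j^3$. The tents have height at most $3\tau_j^2$, so that $f$ is Lipschitz and $F(T_j)\le3\tau_j^2$.

Finally, let $e(0)=0$ and $\eta=\tau_1^3/64$. After time $T_1$ we set $\ell=0$, and we let $f$ increase linearly from $0$ to $2$ on $[T_1,T_1+\eta]$ and then remain equal to $2$.

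Within stage $j$, concavity gives $|\ell(t)-\ell(s)|\le a_j\min(1,|t-s|/\tau_j)\le\omega(|t-s|)$. As $\ell$ vanishes at the ends of the stages, and $f$ is bounded and Lipschitz, $e$ has modulus $C\omega$. The constant is removed by rescaling $e$ and changing $R$ and $\cE$ accordingly.

\paragraph{Amplification.} Take $\eps=\eps_j$ with $j$ large, and set $y=(-1)^j(w-w^*)$. By \eqref{eq:w}, $y$ is constant during pulses. We claim that
\begin{equation}\label{eq:claim}
y(T_i)\ge\tau_i^3/4\qquad\text{for }i=j,j-1,\dots,1 .
\end{equation}

\emph{a) The first move of stage $j$.} Up to the end of this move, $F\le3\tau_{j+1}^2=3\tau_j^6$. By \eqref{eq:rho}, $R_\pm(e,I_\eps)=O(\tau_j^6)$, and so $\eps\ln\rho_\pm=-\eps\ln2+O(\tau_j^6)$. At the end of the move,
\[
y=2\eps\ln2\,\sinh a_j+O(\tau_j^6)\ge\zeta_j:=\tau_j^5 .
\]

\emph{b) The first move of a stage $i<j$.} Suppose that \eqref{eq:claim} holds for $i+1$. During this move, $\dot y\ge-|\dot\ell|(|y|+C\eps)$. Since $a_i\le1/4$ and $\eps\le\tau_j\tau_{i+1}^3$, at its end we have
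\[
y\ge\zeta_i:=\tau_{i+1}^3/8\ge\tau_j^3/8 .
\]

\emph{c) The other moves of a stage $i\le j$.} Suppose that $y\ge\zeta$ at the beginning of such a move, with $\zeta_i\le\zeta\le\tau_i^3/4$. Whenever $\zeta\le y\le2\zeta$, the numbers $w$, $w^*$ and $\dot\ell$ have the same sign, and $|w|\ge\tau_i^3/2$. Then \eqref{eq:r} gives $|r|\le C\tau_j^6$ if $i=j$, and $|r|\le C\tau_j^4$ if $i<j$. In both cases $|r|\le\zeta_i/2$, so that
\[
\dot y\ge|\dot\ell|\,(y-|r|)\ge|\dot\ell|\,y/2 .
\]
As $\exp(a_i/2)\le2$, it follows that $y\ge\exp(a_i/2)\,\zeta$ at the end of the move.

We iterate c) over the $N_i-1$ moves concerned. Since $\zeta_i\ge\tau_i^9/8$ and $\exp((N_i-1)a_i/2)\ge\tau_i^{-8}/2$, we find $y(T_i)\ge\min(\tau_i^3/4,\tau_i/16)=\tau_i^3/4$. This proves \eqref{eq:claim} by induction. In particular, $(-1)^jw(T_1)\ge16\eta$.

\paragraph{Survival or extinction.} After time $T_1$, we have $w=\eps\ln(\rho_+/\rho_-)$ and $0\le\dot w\le4$.

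If $j$ is even, then $\rho_+\ge\rho_-$ on $[T_1,1]$, and so
\[
\eps\dot\rho=\rho(1-I_\eps)+f(\rho_+-\rho_-)\ge\rho(1-I_\eps).
\]
Together with \eqref{eq:rho} on $[0,T_1]$, this gives $\rho\ge3/4$ and $I_\eps\ge1/2$ on $[0,1]$.

If $j$ is odd, then $\rho_+\le\rho_-$ on $[T_1,T_1+2\eta]$. On $J=(T_1+\eta,T_1+2\eta)$ we have $\eps\dot\rho_-\le-\rho_-$, so that $I_\eps\to0$ there. Theorem \ref{th:compact}, applied to the two sequences, provides two different solutions of \eqref{eq:HJ}. \qed

\section{The random case}\label{sec:random}

\subsection{Proof of Theorem \ref{th:random}}

\subsubsection*{The population size is a semimartingale}

Since $e$ is bounded, it has a decomposition $e=e(0)+M+A$ in which the local martingale $M$ and the total variation $|A|$ of $A$ are locally bounded \cite{Pr}. Let $\tau$ be a stopping time such that $M(\cdot\wedge\tau)$ and $|A|(\cdot\wedge\tau)$ are bounded.

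Let $(u,I)$ be an adapted solution. Then $u$ is continuous and adapted. Let $\overline x(t)$ be the smallest maximum point of $u(t,\cdot)$ in the lexicographic order. It is a Borel function of $u(t,\cdot)$, hence progressively measurable. With the notation of Lemma \ref{lem:key}, define the bounded processes
\[
Z=z+C_0|e|^2,\qquad\beta(t)=b(t,\overline x(t))+2C_0e(t).
\]
The integrand in \eqref{eq:key} is then $Z(s)-Z(t)-\beta(t)\cdot(e(s)-e(t))$. Choose a constant $C_1\ge\sup Z+(1+\operatorname{diam}\cE)\sup|\beta|$, and let
\[
Y(t)=Z(t)\mathbf 1_{t<\tau}+C_1\mathbf 1_{t\ge\tau}+C_1|A|(t\wedge\tau).
\]
Almost surely, for a.e.\ $t$ and all $h>0$,
\begin{equation}\label{eq:D}
D_h(t):=\int_t^{t+h}\Big[Y(s)-Y(t)-\beta(t)\cdot\big(M(s\wedge\tau)-M(t\wedge\tau)\big)\Big]ds\ge0 .
\end{equation}
Indeed, the integrand vanishes if $t\ge\tau$. If $t<\tau$, it is nonnegative for $s\ge\tau$ by the choice of $C_1$, and for $s<\tau$ it is at least the integrand of \eqref{eq:key}. We then use \eqref{eq:key} with $h\wedge(\tau-t)$ in place of $h$.

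Fix $r\ge0$ and $G\in\cF_r$, and let $g(t)=\E[Y(t)\mathbf 1_G]$. For $t\ge r$, the martingale term in \eqref{eq:D} has zero expectation on $G$. Hence $\int_t^{t+h}(g(s)-g(t))\,ds\ge0$ for a.e.\ $t>r$. Dividing by $h^2\to0$ shows that $g'\ge0$ in distributions, so $g$ agrees a.e.\ on $(r,\infty)$ with a nondecreasing function. Since $r$ and $G$ are arbitrary,
\[
\widehat Y_h(t)=\E\Big[\frac1h\int_t^{t+h}Y(s)\,ds\,\Big|\,\cF_t\Big]
\]
is a submartingale in $t$, and is nondecreasing in $h$. Its limit $\widehat Y$ along $h=1/n$ is a bounded submartingale whose mean is right-continuous. It therefore has a c\`adl\`ag version. By Lebesgue's differentiation theorem, $\widehat Y=Y$ holds $dt\otimes d\mathbb P$-a.e.

On $[0,\tau)$, the process $z$ thus agrees a.e.\ with the semimartingale $\widehat Y-C_0|e|^2-C_1|A|$. Along a sequence $\tau\uparrow\infty$, these versions are consistent by right-continuity, and they define a semimartingale \cite[Theorem II.6]{Pr} with values in $[1,z_M]$. By It\^o's formula, $I=\Lambda^{-1}\ln z$ is a semimartingale as well.

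\subsubsection*{Uniqueness}

Consider two adapted solutions, and use the notation of Lemma \ref{lem:compare}. By the previous step, we may take $X=(e,z_1,z_2)$ to be a semimartingale with values in $Q$. Let $H$ be the Sobolev space $H^p(\mathcal B)$, with $p>1+d/2$, so that $H$ embeds in $C^1(\mathcal B)$. The map $X\mapsto k(\cdot,X)\in H$ is smooth. By It\^o's formula, $\kappa(t)=k(\cdot,X(t))$ is the sum of a locally square integrable $H$-valued martingale and a process of finite variation in $H$ (see \cite{Me}). As $m$ is continuous and of finite variation, integration by parts gives
\[
\kappa(t)\,m(t)-V(t,\cdot)=\int_0^tm(s)\,d\kappa(s).
\]

Let $t_n$ be the first time when $\Phi=1/n$, or $T$ if there is none. The process $g_n=n\,m\,\mathbf 1_{[0,t_n]}$ is predictable and bounded by $1$. It tends to $0$ pointwise, since $g_n(t)=0$ if $m(t)=0$ or if $n|m(t)|>1$. Therefore
\[
S_n:=\sup_{t\le T}\Big\|\int_0^tg_n\,d\kappa\Big\|_H\longrightarrow0\qquad\text{in probability}.
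\]
For the finite variation part, this is dominated convergence. For the martingale part $N$, it follows after stopping from $\E\sup_{t\le T}\|\int_0^tg_ndN\|_H^2\le4\,\E\int_0^Tg_n^2\,d\langle N\rangle$.

On the event $\{\Phi(T)\ge1/n\}$, Lemma \ref{lem:compare} with $\widetilde X=X$ gives $1=n\Phi(t_n)\le CS_n$. The probabilities of these events thus tend to $0$. Since the events increase with $n$, we have $\Phi(T)=0$ almost surely, and $I_1=I_2$ a.e.

\subsubsection*{Existence and convergence}

Let $\mathcal X$ be the Polish space of measurable functions $\R_+\to[0,I_M]$, with the distance of $L^1(\exp(-t)dt)$. Take two sequences $\eps_k,\eps_k'\to0$, and put $J_k=(I_{\eps_k},I_{\eps_k'})$. These processes are adapted (see Appendix \ref{app}). By Theorem \ref{th:compact}, the sequence $(J_k)$ is almost surely relatively compact in $\mathcal X^2$. Its laws are therefore tight: if $(\xi_i)$ is dense in $\mathcal X^2$, then $\sup_k\min_{i\le N}\operatorname{dist}(J_k,\xi_i)\to0$ almost surely as $N\to\infty$.

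A tight sequence has a stably convergent subsequence \cite{JM}. That is, there is a probability $\overline{\mathbb P}$ on $\Omega\times\mathcal X^2$, with first marginal $\mathbb P$, such that along this subsequence
\begin{equation}\label{eq:stable}
\E\,\Psi(\cdot,J_k)\to\overline\E\,\Psi
\end{equation}
for every bounded measurable $\Psi$ that is continuous in its second argument. Denote by $I_1,I_2$ the coordinates on $\mathcal X^2$.

By \eqref{H2}, $|u^I-u^{I'}|(t,x)\le K\int_0^t|I-I'|$. So the random functional
\[
\Theta(I)=\int_0^\infty\exp(-t)\,\Big(1\wedge\big|\min\big(I(t),-\max_xu^I(t,x)\big)\big|\Big)\,dt
\]
is continuous on $\mathcal X$. It vanishes exactly on solutions, and $\Theta(I_\eps)\to0$ almost surely by Theorem \ref{th:compact}. By \eqref{eq:stable}, both $I_1$ and $I_2$ give solutions, $\overline{\mathbb P}$-almost surely.

Let $\overline\cF_t$ be generated by $\cF_t$ and the variables $\int_0^sI_i$, $s\le t$. Let $N$ be a bounded $(\cF_t)$-martingale. For $s_1,\dots,s_l\le t\le t'$, $G\in\cF_t$ and $\phi$ bounded and continuous,
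\[
\E\Big[\big(N(t')-N(t)\big)\,\mathbf 1_G\;\phi\Big(\int_0^{s_1}J_k,\dots,\int_0^{s_l}J_k\Big)\Big]=0 .
\]
This identity passes to the limit by \eqref{eq:stable}. Hence $N$ is a martingale for $(\overline\cF_t)$, and for its usual augmentation. It follows that $e$ is still a semimartingale on the extended space. There, $I_1$ and $I_2$ are adapted solutions, with progressive versions $\limsup_nn\int_{(t-1/n)_+}^tI_i$.

Uniqueness gives $I_1=I_2$, so that $\E\operatorname{dist}(I_{\eps_k},I_{\eps_k'})\to0$ along the subsequence. The two sequences being arbitrary, $(I_\eps)$ is Cauchy in probability. Its limit $I$ has a progressive version and satisfies $\Theta(I)=0$, so $(u^I,I)$ is an adapted solution. Finally, Proposition \ref{prop:classical}, applied along almost surely convergent subsequences, shows that $u_\eps\to u^I$ in probability. \qed

\subsection{Proof of Theorem \ref{th:dirac}}

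We return to \eqref{eq:D}, now with $M=\int\sigma\,dB$. Let $\overline x'(t)$ be the lexicographically largest maximum point of $u(t,\cdot)$, and let $\beta'$ and $D_h'\ge0$ be the corresponding processes. The process $Y$ is the same for both choices. Hence
\[
\int_0^T\E D_h(t)\,dt=\int_0^T\E D'_h(t)\,dt=\int_0^h\!\!\int_0^T\E\big[Y(t+s)-Y(t)\big]dt\,ds\le Ch^2 .
\]
Put $\xi=\beta-\beta'$ and $\widetilde\sigma=\sigma\mathbf 1_{[0,\tau]}$. Note that $\widetilde\sigma\in L^2(\R_+\times\Omega)$, because $M(\cdot\wedge\tau)$ is bounded. Since $|D_h-D_h'|\le D_h+D'_h$,
\begin{equation}\label{eq:h2}
\int_0^T\E\Big|\xi(t)\cdot\int_t^{t+h}(t+h-s)\,\widetilde\sigma(s)\,dB(s)\Big|\,dt\le Ch^2 .
\end{equation}
By It\^o's isometry and the continuity of translations in $L^2$, replacing $\widetilde\sigma(s)$ by $\widetilde\sigma(t)$ changes the left-hand side by $o(h^{3/2})$. The vector $\int_t^{t+h}(t+h-s)\,dB(s)$ is independent of $\cF_t$, and is Gaussian with covariance $h^3/3$ times the identity. Thus \eqref{eq:h2} becomes
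\[
c\,h^{3/2}\int_0^T\E\,\big|\widetilde\sigma(t)^{\mathsf T}\xi(t)\big|\,dt\le o(h^{3/2}).
\]
We let $h\to0$, and then $\tau$ and $T$ tend to infinity. By \eqref{H6}, we get $\xi=0$ a.e.

Consequently, for a.e.\ $t$ with $I(t)>0$, the vector $\nabla_e\theta(\cdot,e(t))$ takes the same value at $\overline x(t)$ and at $\overline x'(t)$. So does $\theta(\cdot,e(t))$, by Theorem \ref{th:compact} (ii). Assumption \eqref{H7} gives $\overline x(t)=\overline x'(t)$, which means that $\Gamma_t=\{\overline x(t)\}$.

It remains to identify the limit of $n_\eps$. From any sequence $\eps\to0$, extract a subsequence along which, almost surely, $u_\eps\to u$ locally uniformly and $I_\eps\to I$ a.e. For a.e.\ $t$, either $I(t)=0$ and the total mass tends to $0$, or $\psi n_\eps(t,\cdot)$ has limiting mass $I(t)$ and concentrates at $\overline x(t)$. Dominated convergence in $t$ ends the proof. \qed

\appendix
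\section{Proof of Proposition \ref{prop:classical}}\label{app}

We follow the probabilistic approach of \cite{CH}. The environment is fixed, and $B$ is an auxiliary Brownian motion in $\R^d$. The Feynman-Kac formula reads
\begin{equation}\label{eq:FK}
n_\eps(t,x)=\E\exp\Big(\frac1\eps\Big[u^0_\eps\big(x+\sqrt{2\eps}B(t)\big)+\int_0^tR\big(x+\sqrt{2\eps}B(t-s),e(s),I_\eps(s)\big)ds\Big]\Big).
\end{equation}
Integrating against $\psi$ gives a Volterra equation for $I_\eps$, which is Lipschitz by \eqref{H2} and \eqref{H3}. Picard iteration shows that it has a unique solution, whose restriction to $[0,t]$ is a measurable function of the restriction of $e$ to $[0,t]$.

\subsection*{Proof of the bounds}
For every unit vector $p$, we have $u^0_\eps(y)\le K-p\cdot y/K$. Since $R\le K$, \eqref{eq:FK} gives $u_\eps(t,x)\le K+Kt+t/K^2-p\cdot x/K$. Optimizing in $p$ yields the second bound in \eqref{eq:bounds}. This decay allows us to test \eqref{eq:n} against functions of $W^{2,\infty}$. In particular,
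\[
\eps\dot I_\eps=\int\psi n_\eps R+\eps^2\int n_\eps\Delta\psi\le(C-I_\eps/K)\,I_\eps,
\]
which yields the first bound.

\subsection*{Convergence of $(u_\eps)_\eps$}
Let $I_{\eps_k}$ generate $(\nu_t)$, and let $(t_k,x_k)\to(t,x)$ in $[0,T]\times\R^d$. For $w\in C([0,T];\R^d)$, set
\[
F(k,w)=u^0_{\eps_k}(x_k+w(t_k))+\int_0^{t_k}R\big(x_k+w(t_k-s),e(s),I_{\eps_k}(s)\big)ds,
\]
and define $F(\infty,w)$ in the same way with $t$, $x$, $u^0$ and $\overline R$. The function $F$ is bounded from above. It is continuous on $(\mathbb N\cup\{\infty\})\times C([0,T];\R^d)$, by \eqref{H4}, the local Lipschitz continuity of $R$ and the definition of $(\nu_t)$.

By Schilder's theorem, the pairs $(k,\sqrt{2\eps_k}B)$ satisfy a large deviation principle at speed $1/\eps_k$. The good rate function is $\frac14\int_0^T|\dot w|^2$ at points $(\infty,w)$ with $w\in H^1$ and $w(0)=0$, and is $+\infty$ elsewhere. Varadhan's lemma applies to continuous functions bounded from above \cite[Theorems 4.3.1 and 5.2.3]{DZ}, and gives
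\[
u_{\eps_k}(t_k,x_k)\to\sup_{w(0)=0}\Big(F(\infty,w)-\frac14\int_0^T|\dot w|^2\Big)=u(t,x).
\]
As the sequence $(t_k,x_k)$ is arbitrary, the convergence is locally uniform and $u$ is continuous. The same argument, with a fixed function $I$ in place of $I_\eps$ in \eqref{eq:FK}, shows that $u^I$ is continuous. \qed

\end{document}
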